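\documentclass[reqno,12pt]{amsart}

\usepackage{amsfonts,amsthm,amsmath,amssymb}
\usepackage{hyperref}
\usepackage{a4wide}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{theorema}{Theorem A}
\newtheorem*{theoremb}{Theorem B}

\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\E}{\mathbb E}
\newcommand{\A}{\mathcal A}
\newcommand{\PP}{\mathcal P}
\newcommand{\RR}{\mathcal R}
\newcommand{\major}{\mathfrak M}
\newcommand{\rd}{\,\mathrm d}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\re}{Re}

\title[Shifted prime power differences in the primes]
{A short proof of a Furstenberg--S\'ark\"ozy bound for shifted prime power differences in the primes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 11B30; Secondary 11L20, 11N36, 11P55}

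\begin{document}

\begin{abstract}
Fix $k\geq1$, and let $\A$ be a subset of the set $\PP_N$ of primes up to $N$ in which no two elements differ by $(p-1)^k$ with $p$ prime. We give a short proof that
\[
\frac{|\A|}{|\PP_N|}\ll_k\frac{\log\log\log N}{(\log\log N)^{1/3}}.
\]
This contains a theorem of M.~Wang. The proof needs no density increment, transference principle or restriction estimate.
\end{abstract}

\maketitle

\section{Introduction}

Answering a question of Lov\'asz, Furstenberg \cite{Fur} and S\'ark\"ozy \cite{S1} showed that every set of integers of positive upper density has two distinct elements whose difference is a square. S\'ark\"ozy \cite{S3} did the same for the differences $p-1$ with $p$ prime. Li and Pan \cite{LP} and Rice \cite{Rice} treated polynomials in $p$ such as $(p-1)^k$, and used the transference principle to obtain qualitative results for relatively dense sets of primes. Wang made the case of $(p-1)^k$ quantitative.

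\begin{theorema}[Wang \cite{Wang}]
Fix $k\geq 1$. If $\A$ is a subset of the set $\PP_N$ of primes up to $N$, and $\A-\A$ contains no number $(p-1)^k$ with $p$ prime, then
\[
\frac{|\A|}{|\PP_N|}\ll(\log\log N)^{-\frac1{4k^3+23k^2}}.
\]
\end{theorema}

Wang's proof is a density increment carried out inside the primes. Besides estimates for exponential sums, it uses two restriction theorems (one of them proved with the help of Vinogradov's mean value theorem), a local inverse theorem, primes in short intervals, and a lower bound for a singular series.

Theorem A also follows, in a much stronger form, from any density bound for arbitrary sets of integers that saves a large power of $\log N$. Such bounds are due to Ruzsa and Sanders \cite{RS} for $k=1$, to Rice \cite{Rice} for $k=2$, and to Doyle and Rice for all $k\geq2$.

\begin{theoremb}[Doyle--Rice \cite{DR}]
Fix $k\geq2$. If $\A\subset\{1,\dots,N\}$ and $\A-\A$ contains no number $(p-1)^k$ with $p$ prime, then for some $c=c(k)>0$,
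\[
\frac{|\A|}{N}\ll(\log N)^{-c\log\log\log N}.
\]
\end{theoremb}

The proof of Theorem B combines a density increment with sieved exponential sums, an analysis of exceptional zeros, and the additive energy bound of Bloom and Maynard \cite{BM}. Green \cite{Green} obtained a power saving for $k=1$. A recent preprint \cite{OAI} announces one for $k\geq2$, relying on a zero-free half-plane for Dirichlet $L$-functions.

The purpose of this note is to reach Theorem A by a short and direct argument. We do not compete with the bounds for sets of integers just quoted, but we do obtain an exponent that is larger than the one in Theorem A and independent of $k$.

\begin{theorem}\label{main}
Fix $k\geq1$ and let $N\geq16$. If $\A\subset\PP_N$ and $\A-\A$ contains no number $(p-1)^k$ with $p$ prime, then
\[
\frac{|\A|}{|\PP_N|}\ll_k\frac{\log\log\log N}{(\log\log N)^{1/3}}.
\]
\end{theorem}

Since $4k^3+23k^2>3$, this implies Theorem A for every $k$. Apart from elementary facts, we quote three textbook results: the Siegel--Walfisz theorem, the Vinogradov--Hua estimate for exponential sums over primes, and the standard bounds for Gauss sums. The first makes the implied constant ineffective.

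\subsection*{Outline of the argument}

If $K(\alpha)$ is any linear combination of the functions $\cos(2\pi(p-1)^k\alpha)$, the hypothesis on $\A$ gives
\[
\int_\T|\widehat{1_\A}(\alpha)|^2K(\alpha)\rd\alpha=0.
\]
By averaging over $J\approx(\log\log N)^{1/3}$ progressions $p\equiv1\pmod{W^j}$, we construct such a $K$ that is at least $1/2$ near the origin and at least $-O(1/J)$ everywhere. With Parseval's identity this gives only $|\A|\ll N/J$, which says nothing about a set of primes. However, $K$ is negligible off the major arcs. For a set of primes, those arcs carry only about a $1/\log N$ share of the mass of $|\widehat{1_\A}|^2$, because their mass reappears on many disjoint translates. This recovers the missing logarithm.

Both ingredients have a history. Kernels that are almost nonnegative, and their construction by averaging over highly divisible moduli, go back to Kamae and Mend\`es France \cite{KMF}. Quantitative versions were given for shifted primes by Slijep\v cevi\'c \cite{Sl} and Green \cite{Green}. See also Fan and Lott \cite{FL} for squares, and for the choice of a weight to control the sign of the oscillatory integral. The bound for the major-arc mass is a variant of the large sieve inequality for sifted sequences of Bombieri and Davenport \cite{BD} and Ramar\'e and Ruzsa \cite{RR}, and our proof of it uses an inequality of Montgomery \cite{Mon}. Our contribution is the observation that these two ideas together suffice.

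Section 2 fixes notation and states the quoted results. We construct $K$ in Section 3, bound the major-arc mass in Section 4, and deduce Theorem \ref{main} in Section 5.

\section{Notations and Preliminaries}

\subsection{Notations}

The letters $p$ and $\ell$ denote primes. We write $e(t)=e^{2\pi it}$, $\T=\mathbb R/\Z$, and $\|t\|$ for the distance from $t$ to $\Z$. The symbol $\E$ denotes an average over a finite set. For a finite set $\A\subset\Z$ put $\widehat{1_\A}(\alpha)=\sum_{n\in\A}e(n\alpha)$, so that $\int_\T|\widehat{1_\A}|^2=|\A|$. As usual, $\pi(x;m,b)$ counts the primes $p\leq x$ with $p\equiv b\pmod m$, and $\Li(x)=\int_2^x\mathrm dt/\log t$. Implied constants may depend on $k$. Since $|\A|\leq|\PP_N|$, we may assume throughout that $N$ is large in terms of $k$.

\subsection{Preliminaries}

The following three results are classical.

\begin{lemma}[Siegel--Walfisz; {\cite[Chapter 22]{Dav}}]\label{sw}
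Let $C>0$. If $2\leq x\leq X$, $m\leq(\log X)^C$ and $(b,m)=1$, then
\[
\pi(x;m,b)=\frac{\Li(x)}{\phi(m)}+O_C\bigl(X(\log X)^{-C}\bigr).
\]
\end{lemma}

\begin{lemma}[Vinogradov--Hua; {\cite[Theorem 10]{Hua}}]\label{vh}
For every $C>0$ there is $\sigma=\sigma(k,C)>0$ with the following property. Let $f$ be a real polynomial of degree $k$ with leading coefficient $a/q$, where $(a,q)=1$. If $x\geq3$, $d\leq(\log x)^C$ and $(\log x)^\sigma<q\leq x^k(\log x)^{-\sigma}$, then
\[
\sum_{\substack{p\leq x\\ p\equiv1\ (\mathrm{mod}\ d)}}e(f(p))\ll_C x(\log x)^{-C}.
\]
\end{lemma}

\begin{lemma}[Gauss sums; {\cite[Theorem 4.2, Lemmas 4.3 and 4.4]{Va}}]\label{gauss}
If $r\geq1$ and $\ell\nmid b$, then
\[
\E_{n\bmod\ell^r}\,e(bn^k/\ell^r)\ll\min\{\ell^{-r/k},\ell^{-1/2}\}.
\]
\end{lemma}

\section{Exponential sum estimates}

With $\sigma=\sigma(k,5)$ as in Lemma \ref{vh}, set
\begin{gather*}
L=\log N,\qquad M=N^{1/k},\qquad Q=L^{\sigma+3k+1},\\
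J=\lfloor(\log L)^{1/3}\rfloor,\qquad W=\lcm(1,2,\dots,J^2).
\end{gather*}
Chebyshev's bound gives $\log W\leq2J^2$, and so $W^J\leq L^2$.

For $2\leq y\leq Q$, let $\major(y)$ be the union of the arcs $\{\alpha\in\T:\|\alpha-a/q\|\leq Q/N\}$ over all reduced fractions $a/q$ such that $q\leq Q$ and $q$ has no prime factor greater than $y$. Thus $\major=\major(Q)$ is the usual set of major arcs.

For $2\leq d\leq L^2$ define
\[
S_d(\alpha)=\phi(d)\sum_{\substack{p\leq M+1\\ p\equiv1\ (\mathrm{mod}\ d)}}w(p-1)(\log p)\,e\bigl((p-1)^k\alpha\bigr),
\qquad w(t)=\frac{2kt^{k-1}}N\Bigl(1-\frac{t^k}N\Bigr).
\]
On the major arcs this sum is described by
\[
G_d(a/q)=\mathop{\E}_{\substack{n\bmod q\\(dn+1,q)=1}}e\bigl(a(dn)^k/q\bigr)
\qquad\text{and}\qquad
V(\theta)=2\int_0^1(1-u)e(\theta u)\rd u.
\]
Both have modulus at most $1$. The weight $w$ was chosen so that the real part of $V$ is the Fej\'er kernel:
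\begin{equation}\label{fejer}
\re V(\theta)=\Bigl(\frac{\sin\pi\theta}{\pi\theta}\Bigr)^2\geq0.
\end{equation}

\begin{lemma}[Major and minor arcs]\label{arcs}
Let $2\leq d\leq L^2$.
\begin{enumerate}
\item If $(a,q)=1$, $q\leq Q$ and $|\beta|\leq Q/N$, then
\[
S_d(a/q+\beta)=G_d(a/q)V(N\beta)+O(L^{-2}).
\]
\item If $\alpha\notin\major$, then $S_d(\alpha)\ll L^{-2}$.
\end{enumerate}
\end{lemma}

\begin{proof}
Given $a/q$ and $\beta$, define for $2\leq x\leq M+1$
\[
U(x)=\phi(d)\sum_{\substack{p\leq x\\ p\equiv1\ (\mathrm{mod}\ d)}}e\bigl(a(p-1)^k/q\bigr),
\qquad h(x)=w(x-1)(\log x)\,e\bigl(\beta(x-1)^k\bigr).
\]
We have $U(2)=h(M+1)=0$. Also $w\ll M^{-1}$ and $w'\ll M^{-2}$ on $[0,M]$. Hence, by partial summation and the product rule,
\begin{equation}\label{abel}
S_d(a/q+\beta)=-\int_2^{M+1}U(x)h'(x)\rd x,
\qquad\int_2^{M+1}|h'(x)|\rd x\ll\frac{L(1+N|\beta|)}M.
\end{equation}

(1) Split the primes in $U(x)$ among the classes $dn+1$ modulo $dq$, where $n$ runs modulo $q$. The reduced classes are those with $(dn+1,q)=1$. They form the kernel of the surjection $(\Z/dq\Z)^\times\to(\Z/d\Z)^\times$, so there are $\phi(dq)/\phi(d)$ of them. Every other class contains at most one prime. Lemma \ref{sw}, with $X=M+1$ and $C$ large, therefore gives
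\[
U(x)=G_d(a/q)\Li(x)+O(MQ^{-1}L^{-3}).
\]
By \eqref{abel} the error term contributes $O(L^{-2})$. For the main term, integration by parts and the substitution $u=t^k/N$ give
\[
-\int_2^{M+1}\Li(x)h'(x)\rd x=\int_1^Mw(t)e(\beta t^k)\rd t=V(N\beta)+O(1/N).
\]

(2) By Dirichlet's theorem, $\alpha=a/q+\beta$ with $(a,q)=1$, $q\leq N/Q$ and $|\beta|\leq Q/(qN)$. Since $\alpha\notin\major$, we have $q>Q$, and so $|\beta|\leq1/N$. By \eqref{abel} it suffices to show that $U(x)\ll ML^{-3}$. For $x\leq ML^{-3}$ this follows from the trivial bound $|U(x)|\leq x$. For larger $x$ we have $\log x\asymp L$, so $d\leq(\log x)^5$ and, by the choice of $Q$,
\[
(\log x)^\sigma<Q<q\leq N/Q\leq x^k(\log x)^{-\sigma}.
\]
Lemma \ref{vh} then gives $U(x)\ll dML^{-5}\leq ML^{-3}$.
\end{proof}

\begin{lemma}[The arithmetic factor]\label{local}
Let $d=W^j$ with $j\geq1$, and let $(a,q)=1$.
\begin{enumerate}
\item If $q\mid d^k$, then $G_d(a/q)=1$.
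\item If $q$ has a prime factor $\ell>J^2$, then $G_d(a/q)\ll\ell^{-1/2}$.
\item If $q\nmid(dW)^k$, then $G_d(a/q)\ll1/J$.
\end{enumerate}
\end{lemma}

\begin{proof}
Part (1) is clear. By the Chinese remainder theorem,
\[
G_d(a/q)=\prod_{\ell^r\|q}G_d(a_\ell/\ell^r)
\]
for some integers $a_\ell$ with $\ell\nmid a_\ell$. Each factor has modulus at most $1$, so in (2) and (3) it is enough to bound one of them.

In (2) we have $\ell\nmid d$, so the condition $\ell\nmid dn+1$ removes exactly one class modulo $\ell$. The factor at $\ell$ is therefore within $2/\ell$ of $\E_{n\bmod\ell^r}\,e(a_\ell d^kn^k/\ell^r)$, which is $O(\ell^{-1/2})$ by Lemma \ref{gauss}.

In (3), choose $\ell^r\|q$ with $\ell^r\nmid(dW)^k$. By (2) we may assume that $\ell\leq J^2$. Let $\ell^v\|W$. Then $v\geq1$ and $\ell^{2v}\geq\ell^{v+1}>J^2$. As $\ell\mid d$, the condition $\ell\nmid dn+1$ always holds. The fraction $a_\ell d^k/\ell^r$ has denominator $\ell^{r-jkv}$ in lowest terms, and $r-jkv>kv$. By Lemma \ref{gauss}, the factor at $\ell$ is $O(\ell^{-v})=O(1/J)$.
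\end{proof}

Our kernel is the average
\[
K(\alpha)=\frac1J\sum_{j=1}^J\re S_{W^j}(\alpha).
\]

\begin{proposition}[Lower bound for the kernel]\label{kernel}
Let $I=\{\alpha\in\T:\|\alpha\|\leq1/(6N)\}$. There is a constant $C=C(k)$ such that, everywhere on $\T$,
\[
K\geq\frac12\,1_I-C\bigl(J^{-1}1_{\major(J^8)}+J^{-4}1_{\major}+L^{-2}\bigr).
\]
\end{proposition}

\begin{proof}
On $I$, Lemma \ref{arcs}(1) with $q=1$ and \eqref{fejer} give $K\geq9/\pi^2-O(L^{-2})\geq1/2$. Off $\major$ we have $K\ll L^{-2}$ by Lemma \ref{arcs}(2). For the remaining $\alpha$ we write $\alpha=a/q+\beta$ as in Lemma \ref{arcs}(1), so that
\[
K(\alpha)=\frac1J\sum_{j=1}^J\re\bigl(G_{W^j}(a/q)V(N\beta)\bigr)+O(L^{-2}).
\]
If $\alpha\notin\major(J^8)$, then $q$ has a prime factor greater than $J^8$, and every summand is $O(J^{-4})$ by Lemma \ref{local}(2).

Finally, let $\alpha\in\major(J^8)$. A summand with $q\mid W^{jk}$ is nonnegative, by Lemma \ref{local}(1) and \eqref{fejer}. A summand with $q\nmid W^{(j+1)k}$ is $O(1/J)$, by Lemma \ref{local}(3). At most one $j$ satisfies neither condition, and its summand is at least $-1$. Hence $K(\alpha)\geq-O(1/J)$.
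\end{proof}

\section{Major-arc mass for sets of primes}

The next lemma is the only place where we use that the elements of $\A$ are prime.

\begin{lemma}[The major arcs carry little mass]\label{mass}
Let $\A$ be a finite set of primes greater than $N^{1/4}$, and let $2\leq y\leq Q$. Then
\[
\int_{\major(y)}|\widehat{1_\A}(\alpha)|^2\rd\alpha\ll\frac{\log y}{L}|\A|.
\]
\end{lemma}

\begin{proof}
Put $R=N^{1/4}$. Let $\RR$ be the set of squarefree integers $1\leq m\leq R$ with no prime factor $\ell\leq y$. If $m\in\RR$ and $n\in\A$, then $(n,m)=1$, so the Ramanujan sum $\sum_be(bn/m)$, taken over the reduced residues $b$ modulo $m$, equals $\mu(m)=\pm1$. Thus $\sum_b\widehat{1_\A}(\alpha+b/m)=\pm\widehat{1_\A}(\alpha)$, and the Cauchy--Schwarz inequality gives
\begin{equation}\label{mont}
\frac{|\widehat{1_\A}(\alpha)|^2}{\phi(m)}\leq\sum_{\substack{b\bmod m\\(b,m)=1}}|\widehat{1_\A}(\alpha+b/m)|^2.
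\end{equation}

The translates $\major(y)+b/m$, with $m\in\RR$ and $b$ a reduced residue modulo $m$, are pairwise disjoint. Indeed, if two of them meet, then
\[
\Bigl\|\frac aq+\frac bm-\frac{a'}{q'}-\frac{b'}{m'}\Bigr\|\leq\frac{2Q}N<\frac1{Q^2R^2}
\]
for some centres $a/q$ and $a'/q'$ of arcs of $\major(y)$. The rational number on the left has denominator at most $Q^2R^2$, so it is an integer. Since $(qq',mm')=1$, this forces $b/m\equiv b'/m'\pmod1$.

Now integrate \eqref{mont} over $\major(y)$ and sum over $m\in\RR$. By disjointness,
\[
\Bigl(\sum_{m\in\RR}\frac1{\phi(m)}\Bigr)\int_{\major(y)}|\widehat{1_\A}|^2\leq\int_\T|\widehat{1_\A}|^2=|\A|.
\]
For squarefree $m$, the number $1/\phi(m)$ is the sum of $1/n$ over all $n$ with exactly the same prime factors as $m$. Therefore, by Mertens' estimate,
\[
\sum_{m\in\RR}\frac1{\phi(m)}
\geq\sum_{\substack{n\leq R\\ \ell\mid n\Rightarrow\ell>y}}\frac1n
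\geq\prod_{\ell\leq y}\Bigl(1-\frac1\ell\Bigr)\sum_{n\leq R}\frac1n
\gg\frac L{\log y}.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}

\begin{proof}[Proof of Theorem \ref{main}]
Discarding at most $N^{1/4}$ elements does not affect the claimed bound, so we may assume that every element of $\A$ exceeds $N^{1/4}$.

For each prime $p$, the integral $\int_\T|\widehat{1_\A}(\alpha)|^2e((p-1)^k\alpha)\rd\alpha$ counts the pairs in $\A$ with difference $(p-1)^k$, and so it vanishes. Consequently $\int_\T|\widehat{1_\A}|^2K=0$, and Proposition \ref{kernel} gives
\[
\int_I|\widehat{1_\A}|^2\ll\frac1J\int_{\major(J^8)}|\widehat{1_\A}|^2+\frac1{J^4}\int_{\major}|\widehat{1_\A}|^2+\frac{|\A|}{L^2}.
\]
On $I$ we have $\re\widehat{1_\A}\geq|\A|\cos(\pi/3)=|\A|/2$, so the left-hand side is at least $|\A|^2/(12N)$. On the right we apply Lemma \ref{mass} with $y=J^8$ and with $y=Q$. Since $\log Q\ll J^3$, we obtain
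\[
\frac{|\A|^2}N\ll\frac{|\A|}L\Bigl(\frac{\log J}J+\frac{\log Q}{J^4}+\frac1L\Bigr)\ll\frac{|\A|}L\cdot\frac{\log J}J.
\]
As $|\PP_N|\gg N/L$ and $J\asymp(\log\log N)^{1/3}$, it follows that
\[
\frac{|\A|}{|\PP_N|}\ll\frac{\log J}J\ll\frac{\log\log\log N}{(\log\log N)^{1/3}}.\qedhere
\]
\end{proof}

\end{document}
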